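\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,enumerate}

\def\nSAT{\mathrm{\#SAT}}
\def\nBIS{\mathrm{\#BIS}}
\def\LH#1{\textsc{\#List-$H$-Col}(\ensuremath{#1})}
\def\E{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[List $H$-colourings at every degree bound]{A trichotomy for approximately counting list $H$-colourings at every degree bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity of approximately counting list $H$-colourings of graphs of maximum degree~$\Delta$, for every graph $H$ and every $\Delta$. Galanis, Goldberg and Jerrum did this for $\Delta\geq6$ and left the degrees $3$, $4$ and $5$ partly open. We show that the problem always has an FPRAS, is equivalent to $\nBIS$, or is equivalent to $\nSAT$, and we give an explicit criterion that separates the cases. Unless the neighbourhoods of $H$ are nested, degree~$3$ is already as hard as unbounded degree. If they are nested, the answer depends on the all-zero submatrices of the adjacency (or biadjacency) matrix. At degree~$3$, for example, the hard cases are those in which this matrix or its transpose has all-zero submatrices of both shapes $4\times5$ and $5\times3$. The algorithms and the hardness proofs for nested graphs rest on the same quantity, the largest covariance that an instance can create among its dangling edges.
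\end{abstract}

\maketitle

\section{Overview}\label{sec:intro}

Let $H$ be a fixed undirected graph, possibly with loops, whose vertices we call colours. Given a graph $G$ and a set $S_v$ of colours for each vertex $v$, a \emph{list $H$-colouring} is a homomorphism $\sigma$ from $G$ to $H$ with $\sigma_v\in S_v$ for all $v$. Our subject is the following problem.
\begin{description}
\item[Name] $\LH{\Delta}$.
\item[Instance] A graph $G$ whose degrees are at most $\Delta$, and lists $S_v\subseteq V(H)$ for $v\in V(G)$.
\item[Output] The number of list $H$-colourings.
\end{description}
We compare problems by the approximation-preserving (AP) reductions of \cite{DGGJ}. The benchmarks are $\nSAT$, which has no fully polynomial randomised approximation scheme (FPRAS) unless $\mathrm{NP}=\mathrm{RP}$, and $\nBIS$, which asks for the number of independent sets of a bipartite graph.

For $\Delta\leq2$ the problem can be solved exactly by multiplying matrices. For $\Delta\geq6$, Galanis, Goldberg and Jerrum \cite{GGJ} proved that it is trivial, $\nBIS$-equivalent or $\nSAT$-equivalent, just as it is without a degree bound. They observed that their classification fails for $\Delta\leq5$, because of Weitz's algorithm for independent sets \cite{Weitz}. We complete the classification.

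Let $H$ be connected. Write $M$ for its biadjacency matrix if $H$ is bipartite (and so has no loops), and for its adjacency matrix otherwise. We call $H$ \emph{nested} if $M$ has no $2\times2$ permutation submatrix, that is, if the supports of its rows form a chain. An \emph{$s\times t$ block} is an all-zero submatrix with $s$ rows and $t$ columns.

\begin{definition}\label{def:light}
A connected graph $H$ is \emph{$\Delta$-light} if it is nested and satisfies the appropriate one of the following conditions.
\begin{itemize}
\item $\Delta=3$: neither $M$ nor $M^T$ has both a $4\times5$ block and a $5\times3$ block.
\item $\Delta=4$: $M$ has no $2\times2$ block.
\item $\Delta=5$: $M$ does not have both a $1\times2$ block and a $2\times1$ block.
\item $\Delta\geq6$: $M$ has no zero entry.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Let $H$ be a connected graph, possibly with loops, and let $\Delta\geq3$.
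\begin{enumerate}[(i)]
\item If $H$ is $\Delta$-light then $\LH{\Delta}$ has an FPRAS.
\item If $H$ is not $\Delta$-light, and is an irreflexive bipartite permutation graph or a reflexive proper interval graph, then $\LH{\Delta}$ is $\nBIS$-equivalent.
\item In every other case $\LH{\Delta}$ is $\nSAT$-equivalent.
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item A disconnected graph $H$ is as hard as its hardest component \cite{GGJ}, so the theorem covers all graphs.
\item The reflexive path on three vertices and the 2-wrench, which serve as examples in \cite{GGJ}, are not nested. They are respectively $\nBIS$-equivalent and $\nSAT$-equivalent already at $\Delta=3$.
\item Let the colours be $0,\dots,C$, with $i$ adjacent to $j$ when $i+j\leq C$. This is the multi-state hard-core model \cite{GMRT}. For $\Delta=3,4,5$ the list problem has an FPRAS when $C\leq7$, $C\leq2$, $C\leq1$ respectively. For all larger $C$ it is $\nSAT$-equivalent.
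\item Our algorithms are randomised, and we do not claim deterministic ones. Part~(i) includes the hard-core model exactly at its critical fugacity, which is $4$ when $\Delta=3$.
\end{enumerate}
\end{remarks}

The theorem is assembled from the lemmas of the later sections as follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:known} deals with $\Delta\geq6$ and gives the upper bounds in (ii) and (iii). Let $\Delta\leq5$. Part~(i) is trivial if $M$ has no zero, and otherwise follows from Lemmas \ref{lem:fpras} and~\ref{lem:finite}. If $H$ is not nested, hardness follows from Lemmas \ref{lem:known}, \ref{lem:nnBIS} and~\ref{lem:nnSAT}.

Suppose that $H$ is nested and not $\Delta$-light. If $H$ is bipartite then $M$ can be put in staircase form, so $H$ is a bipartite permutation graph \cite[Section~2]{GGJ}. If $H$ is not bipartite then a colour with largest neighbourhood has a loop and a colour with smallest neighbourhood has none, so $H$ falls under~(iii). In both cases hardness follows from Lemmas \ref{lem:infinite} and~\ref{lem:hard}.
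\end{proof}

Two groups of cases with $\Delta\leq5$ were known. The first is part~(iii) for reflexive or irreflexive $H$ \cite{GGJ}. The second arises when $H$ encodes the ordinary hard-core model. For that model there are algorithms below the uniqueness threshold \cite{Weitz}, at the threshold \cite{CCYZ}, and under one-sided conditions on bipartite graphs \cite{LL,CLY}. Above the threshold there are hardness results for general graphs \cite{Sly,SS,GSV} and for bipartite graphs \cite{Cai}. The latter already imply the hardness we need for nested $H$ at $\Delta=4$.

The two-state results do not locate the boundary in Definition~\ref{def:light}. On the easy side we must handle systems with many states, some of them critical. On the hard side, the smallest examples for $\Delta=3$ and $\Delta=5$ contain no square block whose size exceeds the critical fugacity, and our instances mix lists of several sizes.

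We treat both sides through a parameter $\chi(H,\Delta)$, defined in Section~\ref{sec:prelim}. Section~\ref{sec:fpras} shows that it is finite for light graphs, and that this gives an FPRAS. Section~\ref{sec:infinite} shows that it is infinite for the other nested bipartite graphs, and Section~\ref{sec:hard} deduces hardness. Graphs that are not nested need only simple gadgets, and we deal with them first, in Section~\ref{sec:nn}.

\section{Preliminaries}\label{sec:prelim}

We write $q=|V(H)|$, and $\Gamma(i)$ for the neighbourhood of a colour $i$. Two colours are \emph{twins} if they have the same neighbourhood. We put $H^*=H$ if $H$ is bipartite and $H^*=H\times K_2$ otherwise. Thus $H^*$ is a connected bipartite graph with biadjacency matrix $M$. The letters $c$ and $C$, when not otherwise defined, stand for positive constants.

\subsection{Results that we use}

\begin{lemma}\label{lem:known}
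\begin{enumerate}[(a)]
\item \textup{\cite[Theorems 1 and 2]{GGJ}} Theorem~\ref{thm:main} holds for $\Delta\geq6$. For an irreflexive bipartite permutation graph or a reflexive proper interval graph $H$, the problem $\LH{\Delta}$ is $\nBIS$-easy. For any other connected $H$ that is reflexive or irreflexive, $\LH{3}$ is $\nSAT$-hard.
\item \textup{\cite{DGGJ,VV}} Every problem in $\#\mathrm P$ is $\nSAT$-easy. Counting independent sets is $\nSAT$-hard. So is every counting problem for which an approximation oracle solves an $\mathrm{NP}$-hard problem in randomised polynomial time.
\end{enumerate}
\end{lemma}

A function $\psi\geq0$ on a product of chains is \emph{log-supermodular} if $\psi(x)\psi(y)\leq\psi(x\vee y)\psi(x\wedge y)$. The property is preserved by summing out variables \cite{AD}. Under a log-supermodular law, increasing functions have non-negative covariance \cite{FKG}. We also need the Bethe lower bound, in which $\Ent$ denotes entropy.

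\begin{lemma}[Ruozzi \cite{Ruozzi}]\label{lem:ruozzi}
Let $\psi_\alpha(x_\alpha)$ be log-supermodular functions of Boolean variables, and let the variable $x_i$ occur in $n_i$ of them. Let $\tau_\alpha$ be laws for the $x_\alpha$ that agree on the marginal $\tau_i$ of each variable. Then
\[
\ln\sum_x\prod_\alpha\psi_\alpha(x_\alpha)\geq\sum_\alpha\big(\E_{\tau_\alpha}\ln\psi_\alpha+\Ent\tau_\alpha\big)-\sum_i(n_i-1)\Ent\tau_i .
\]
\end{lemma}

This applies to the hard-core model on a bipartite graph, after complementing the variables on one side.

\subsection{Nested graphs}\label{sec:nested}

In this subsection $H$ is nested and $M$ has a zero. Order the row colours, and likewise the column colours, so that $i<j$ implies $\Gamma(i)\supseteq\Gamma(j)$. Every neighbourhood is then an initial segment. The least colour $\bot$ on either side is adjacent to all colours on the other side, and the greatest colours $\top$ are non-adjacent.

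If $H$ is bipartite, we may assume that $G$ is bipartite, with \emph{row vertices} whose lists contain row colours and \emph{column vertices} whose lists contain column colours. Indeed, the count for a connected bipartite $G$ is a sum of two counts of this kind. If $H$ is not bipartite, every vertex counts as both a row vertex and a column vertex.

Put $s_v=\min S_v$. An instance is \emph{reduced} if $s_v$ is adjacent to every colour in the list of every neighbour of $v$. A colour that violates this is never used and can be deleted. Repeating such deletions either empties a list or gives a reduced instance. In a reduced instance, \emph{resetting} a vertex $v$ to $s_v$ always preserves a colouring.

A vertex has \emph{fugacity} $\lambda$ if its list consists of $\bot$ and the $\lambda$ greatest colours. It is \emph{occupied} if its colour is not $\bot$. If $M$ has a $\lambda\times\lambda'$ block, an edge from a row vertex of fugacity $\lambda$ to a column vertex of fugacity $\lambda'$ says exactly that they are not both occupied.

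A vertex $v$ with a list $\{i<j\}$ is also called occupied when it has colour $j$. If $i$ and $j$ are not twins, choose $k\in\Gamma(i)\setminus\Gamma(j)$. A new neighbour of $v$ with list $\{\bot,k\}$ then behaves as a vertex of fugacity~$1$, both towards $v$ and towards further vertices of fugacity~$1$. We use this whenever we attach something to $v$. We write $x_v$ for the indicator that $v$ is occupied.

A \emph{port of weight $w$} at $v$ is a dangling edge that multiplies the weight of a colouring by $w^{x_v}$. It counts towards the degree of $v$, and its \emph{variable} is $x_v$. The port is \emph{standard} if $|S_v|=2$ and $w=2/3$.

\begin{definition}
A \emph{network} is a satisfiable instance with standard ports and maximum degree at most $\Delta$. Draw a colouring with probability proportional to its weight, and take the largest eigenvalue of the covariance matrix of the port variables. The \emph{susceptibility} $\chi(H,\Delta)$ is the supremum of this eigenvalue over all networks.
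\end{definition}

A vertex whose list is a pair of twins is independent of the rest of the network. So, in deciding whether $\chi$ is finite, we need only consider reduced networks with no ports at such vertices.

A port can be closed with a tree. Suppose that the root of the tree has fugacity $\lambda$ and that its subtrees act on it with weights $y_1$ and $y_2$, where an absent subtree has weight~$1$. Up to a constant factor, the tree acts with weight $1/(1+\lambda y_1y_2)$. A limit of such trees is a \emph{cap}. We use caps only in finite constructions and for conclusions that survive limits, so we treat them as exact. Density statements like the next one appear in \cite{GSVavg}.

\begin{lemma}\label{lem:caps}
Trees of fugacity $1$ give caps of every weight in $[3/5,3/4]$. Trees with fugacities at most $3$ give caps of every weight in $[3/8,3/4]$.
\end{lemma}

\begin{proof}
Let $I=[3/5,3/4]$. The weights $b=1,1/2,2/3,3/5,3/4,4/5$ come from finite trees, and the intervals $bI$ cover $[1/3,2/3]$. So each $y\in I$ equals $1/(1+by')$ for one of these $b$ and some $y'\in I$. The maps $y'\mapsto1/(1+by')$ are contractions of $[1/2,1]$, and iterating proves the first claim. For the second, the products $\lambda y_1y_2$ with $\lambda\leq3$ and $y_1,y_2\in I\cup\{1\}$ cover $[3/5,27/16]$.
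\end{proof}

\section{Graphs that are not nested}\label{sec:nn}

Here a path can copy a Boolean value exactly, which removes the effect of the degree bound.

\begin{lemma}\label{lem:nnBIS}
If $H$ is connected and not nested then $\LH{3}$ is $\nBIS$-hard.
\end{lemma}

\begin{proof}
The graph $H^*$ has an induced pair of disjoint edges $ac$ and $bd$, with $c,d$ on the same side. If $c$ and $d$ have a common neighbour $z$, then $a,c,z,d,b$ is an induced path. If not, a shortest path between them contains an induced path on five vertices, which we name in the same way.

A path whose lists alternate between $\{c,d\}$ and $\{a,b\}$ has exactly two colourings. Regard it as a variable $X$, equal to $1$ when $c$ is used. Each of its $\{c,d\}$-vertices can take one more edge. A pendant vertex with list $\{a,z\}$ contributes the factor $2^X$, and one with list $\{b,z\}$ contributes $2^{1-X}$. A common neighbour of two variables with list $\{a,z\}$ contributes $2^{XX'}$.

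The last two factors multiply to $2\cdot2^{-X(1-X')}$. Hence $k$ copies of them enforce $X\leq X'$, except for a relative weight $2^{-k}$. The independent sets of an $n$-vertex bipartite graph correspond to the solutions of one such inequality per edge. Taking $k=O(n+\log(1/\varepsilon))$ gives an AP-reduction with error $\varepsilon$.
\end{proof}

The next proof uses path gadgets with negative determinant, as in \cite{GGJ}. To find them we need a connectivity property, which is a form of one proved by Focke, Marx and Rz\k{a}\.zewski \cite{FMR}. We include the short argument.

\begin{lemma}\label{lem:nnSAT}
If $H$ is connected, not nested, and neither reflexive nor irreflexive, then $\LH{3}$ is $\nSAT$-hard.
\end{lemma}

\begin{proof}
Deleting twins preserves the hypotheses, so assume that there are none. Form a graph on the unordered pairs of colours, joining two pairs when the $2\times2$ submatrix of $M$ that they index is non-singular. If $i,j\in\Gamma(z)$ and $k$ is adjacent to exactly one of $i,j$, then $\{i,j\}$ is joined to $\{z,k\}$.

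Take three colours in $\Gamma(z)$. Each of their three pairs is distinguished by some colour, and a colour that distinguishes one pair distinguishes two. So the three pairs lie in one component. Consequently, when $|\Gamma(z)|\geq2$, all pairs in $\Gamma(z)$ lie in a single component $\mathcal C(z)$.

Let $z$ and $i$ be adjacent, each with at least two neighbours, and take $j\in\Gamma(z)\setminus\{i\}$. If there is a colour $k\in\Gamma(i)\setminus\Gamma(j)$, then $\{z,k\}\subseteq\Gamma(i)$ and so $\mathcal C(z)=\mathcal C(i)$. Otherwise $\Gamma(i)\subsetneq\Gamma(j)$. The same argument then gives $\mathcal C(z)=\mathcal C(j)$, and the inclusion gives $\mathcal C(j)=\mathcal C(i)$. Since $H$ is connected, all the components $\mathcal C(z)$ coincide.

Let $\ell$ be a colour with a loop, adjacent to a colour $\ell'$ without one. Then $\{\ell,\ell'\}\subseteq\Gamma(\ell)$, so some walk leads to this pair from the pair $\{c,d\}$ of the previous proof. Let the walk begin with $\{c,d\},\{a,z\},\{c,d\}$, and let $P$ be the product of its matrices. Build a path whose lists are the pairs of the walk followed by the same pairs in reverse. Its matrix $P\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)P^T$ is symmetric and positive, with negative determinant. Between two variables it gives a factor proportional to $e^{\alpha(X+X')-JXX'}$, where $J>0$.

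Given a graph on $n\geq3$ vertices, use a variable for each vertex and $Cn^2$ of these paths for each edge. Add pendant vertices until the total unary weight of $X=1$, relative to $X=0$, lies in $[8^n,2\cdot8^n]$ for every variable. If the independence number is $r$ and $C$ is large, the number of colourings is a known factor times a number in $[8^{nr},4^n8^{nr}+1]$. An approximation therefore determines $r$, and Lemma~\ref{lem:known}(b) applies.
\end{proof}

\section{Existence of an FPRAS}\label{sec:fpras}

In the rest of the paper $H$ is connected and nested, and $M$ has a zero.

\subsection{Finite susceptibility gives an FPRAS}

The next proof is a localisation argument in the sense of Chen and Eldan \cite{CE}, with $\chi$ in the role of spectral independence \cite{ALO}. Localisation was used for critical two-state systems in \cite{CCYZ}, and with a scheme based on edges in \cite{CJMYZ}. Our scheme is chosen so that each observed edge is cut, leaving at most a standard port.

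\begin{lemma}\label{lem:fpras}
If $\chi(H,\Delta)<\infty$ then $\LH{\Delta}$ has an FPRAS.
\end{lemma}

\begin{proof}
Take a reduced instance with $m$ edges and no isolated vertices. Let $\sigma$ be a uniformly random colouring, and let $\sigma^v$ be the result of resetting $v$. We show that every function $f$ satisfies
\begin{equation}\label{eq:poincare}
\Var f\leq(3m)^{C\chi}\sum_v\E\big(f(\sigma)-f(\sigma^v)\big)^2 .
\end{equation}
This gives an inverse polynomial spectral gap for the Glauber dynamics, and so a polynomial-time sampler. The usual product estimator then gives an FPRAS: fix the vertices to their colours $s_v$ one at a time, and note that each such event has conditional probability at least $1/q$.

A \emph{state} of an edge $e$ is an adjacent pair of colours from the lists of its ends. A \emph{soft pair} consists of distinct states $\omega,\omega'$, where $\omega'$ is obtained from $\omega$ by resetting one end. Let $\eta=1/(7q)$. Given $\sigma$, each edge independently emits a signal $\xi_e$. It emits the soft pair $(\omega,\omega')$ with probability $2\eta$ if $\sigma_e=\omega$, and with probability $3\eta$ if $\sigma_e=\omega'$. With the remaining probability it emits $\sigma_e$ itself.

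A signal of the last kind fixes both ends of $e$. A soft signal fixes one end, and restricts the other end $v$ to $s_v$ and one greater colour, with relative weights $1$ and $2/3$. In either case the edge imposes no further constraint. Hence, given the signals $\xi_D$ of a set $D$ of edges, the law of $\sigma$ is that of a network. Each soft signal contributes a port variable $x_e$, which may be constant.

Let $U(D)=\E\Var(f\mid\xi_D)$. We claim that, for $e\in D$,
\begin{equation}\label{eq:onestep}
U(D-e)-U(D)\leq C\,\E\big[\mathbf 1_{\xi_e\text{ soft}}\Cov(f,x_e\mid\xi_D)^2\big].
\end{equation}
Let $\nu$ be the law given $\xi_{D-e}$, and put $g(\omega)=\E_\nu[f\mid\sigma_e=\omega]$. The left side of \eqref{eq:onestep} is at most $\E\Var_\nu g(\sigma_e)$. Under $\nu$, any vertex that the signals have not fixed can be reset without decreasing the weight. This has two consequences. First, every possible state of $e$ has probability at least $c$, since it can be reached by resetting the unfixed neighbours of the ends of $e$ and then recolouring the ends. Second, any two possible states are connected by at most four soft pairs of possible states.

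Some such pair therefore has $(g(\omega)-g(\omega'))^2\geq\Var_\nu g/16$. It is emitted with probability at least $c$. Given this signal, $x_e$ has variance at least $c$, and its covariance with $f$ is that variance times $g(\omega)-g(\omega')$. This proves \eqref{eq:onestep}.

In any network, Cauchy--Schwarz gives $\sum_e\Cov(f,x_e)^2\leq\chi\Var f$. Let $U_k$ be the average of $U(D)$ over sets of size $k$. Summing \eqref{eq:onestep} over $e\in D$ and averaging gives $k(U_{k-1}-U_k)\leq C\chi U_k$. Thus
\[
\Var f=U_0\leq U_m\prod_{k=1}^m(1+C\chi/k)\leq(3m)^{C\chi}U_m .
\]
Given all the signals, the vertices are independent, and each unfixed vertex has two colours, one of which is $s_v$. The Efron--Stein inequality now bounds $U_m$ by the sum in \eqref{eq:poincare}.
\end{proof}

\subsection{A recursion}\label{sec:rec}

We bound $\chi$ by a recursion in the style of Weitz \cite{Weitz} and of Gamarnik and Katz \cite{GK}. As in the potential method of \cite{LLY}, our bounds depend on the marginal probabilities. Let $d=\Delta-1$.

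Given a network, replace each port by a pendant path with two new vertices of fugacity~$1$. This path acts with weight $2/3$. Let $\Lambda$ be the set of the new leaves. Given the old vertices, the leaf of a port at $v$ is occupied with probability $1/3+x_v/6$. So the covariance matrix of the leaves dominates $1/36$ times that of the ports. It is enough to bound its absolute row sums. Let the distance between two colourings be half the number of vertices of $\Lambda$ on which they differ.

A \emph{query} consists of a subinstance, a vertex $v$ of it, and a partition of $S_v$ into a non-empty initial segment $A$ and a final segment $B$. The subinstance is obtained by deleting vertices, including at least one neighbour of $v$, and by cutting lists down to non-empty initial segments. It is therefore reduced. For its uniform distribution put
\[
R_i=\Pr[\sigma_v=i],\qquad p=\Pr[\sigma_v\in B],\qquad y=1-p .
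\]
The numbers $R_i$ are non-increasing in $i$. Let $W$ be the transportation distance between the uniform distribution and the same distribution conditioned on $\sigma_v\in A$.

Conditioning a leaf on its two colours gives the two distributions of a query at its neighbour, with $|B|=1$. The row sum for that leaf is at most $(1+2W)/4$. So we only have to bound $W$ by a constant.

If $v\in\Lambda$ then $v$ is isolated and $W=p/2$. Otherwise let $u_1,\dots,u_d$ be its neighbours, adding dummy neighbours with list $\{\bot\}$ if necessary. Take $k\in A$ and $i\in B$. Conditioning on $\sigma_v=k$ amounts to deleting $v$ and intersecting the lists of the $u_j$ with $\Gamma(k)$. We pass from there to $\sigma_v=i$ by intersecting these lists with $\Gamma(i)$, one at a time. This defines $d$ \emph{child} queries, with parameters $y_j$ and $W_j$. Write $E_{ik}=\sum_jW_j$. Telescoping, convexity and the triangle inequality give
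\begin{equation}\label{eq:rec}
\frac{R_i}{R_k}=\prod_{j=1}^dy_j,\qquad W\leq\sum_{k\in A}\frac{R_k}{y}\,W^{(k)},\quad\text{where }W^{(k)}=\sum_{i\in B}R_iE_{ik}.
\end{equation}
Two features of the children will matter. The list of the child at $u_j$ depends on $k$ but not on~$i$. Its set $B$ is no larger than the number of zeros of the colour $i$ in $M$.

Say that a quantity \emph{obeys $[a,g]$} if it is at most $a-gy$. We prove such bounds on $W$ by induction on the number of vertices. All of them have $a\geq g\geq0$ and $a\geq1/2$, so they hold at leaves and when $B$ is empty. By \eqref{eq:rec}, it suffices to prove a bound, or a maximum of bounds, for each $W^{(k)}$.

Fix $k$. The \emph{$T$-excess} of $i\in B$ is $(R_i/R_k)(E_{ik}-T)_+$. Since $R_k\leq y$, we have the following rule.
\begin{equation}\label{eq:rule}
\text{If the $T$-excesses sum to at most $c$, then $W^{(k)}\leq Tp+cy$, so $W^{(k)}$ obeys $[T,T-c]$.}
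\end{equation}
If the children of $i$ obey $[a_j,g_j]$ with $g_j>0$, then the AM--GM inequality shows that the $T$-excess of $i$ is at most
\begin{equation}\label{eq:amgm}
\frac{(a_1+\dots+a_d-T)_+^{d+1}}{(d+1)^{d+1}g_1\cdots g_d}.
\end{equation}

For $\Delta=3$ we also use the fact that $W$ is smaller when $A$ has more than one colour.

\begin{lemma}\label{lem:two}
Let $d=2$. Suppose that $|A|\geq2$, that $|B|\leq b$, and that all children obey $[a,g]$. Then $W\leq s$ whenever $(a,g,b,s)$ is one of
\[
(1.824,1.58,3,0.66),\quad(1.824,1.58,4,0.8),\quad(2,1.85,4,0.82),\quad(1.7,1.24,2,0.65).
\]
\end{lemma}

\begin{proof}
Put $x=p/(by)$, so that $p=bx/(1+bx)$. Each $k\in A$ has $R_k/y\geq x$. Hence $x\leq1/2$ and $\sum_{k\in A}\sqrt{R_k/y}\geq\sqrt x+\sqrt{1-x}$. Also $\sum_{i\in B}R_i^{3/2}\geq p^{3/2}/\sqrt b$ and $E_{ik}\leq2a-2g\sqrt{R_i/R_k}$. Substituting in \eqref{eq:rec},
\[
W\leq2p\Big(a-g\big(x+\sqrt{x-x^2}\big)\Big).
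\]
The concave function $x+\sqrt{x-x^2}$ lies above its chords between the points $0,\frac1{10},\frac15,\frac4{13},\frac12$. These chords are $u+\kappa x$, with $(u,\kappa)=(0,4),(\frac15,2),(\frac27,\frac{11}7),(\frac25,\frac65)$. So it is enough that $bx(2a-s-2gu-2g\kappa x)\leq s$ for each chord. The left side is at most $b(2a-s-2gu)^2/(8g\kappa)$. For the four quadruples, the maximum of this expression over the chords is below $0.659$, $0.778$, $0.805$ and $0.535$ respectively.
\end{proof}

\subsection{Light graphs have finite susceptibility}

\begin{lemma}\label{lem:finite}
If $\Delta\in\{3,4,5\}$ and $H$ is $\Delta$-light then $\chi(H,\Delta)<\infty$.
\end{lemma}

\begin{proof}
Give the greatest colour of $B$ \emph{rank} $1$, the next greatest rank~$2$, and so on. If a row colour of rank $r$ has $t$ zeros then $M$ has an $r\times t$ block, and similarly for columns. In each case we prove several bounds by a simultaneous induction. Numerical bounds on excesses come from \eqref{eq:amgm}, and are used through \eqref{eq:rule}.

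\medskip\noindent\textbf{Case 1: $\Delta=5$.} After transposing, every column has at most one zero. We claim that $W\leq1$ at row vertices when $|B|\leq1$, and that $W$ obeys $[4,4]$ at column vertices. At a column vertex all $E_{ik}\leq4$, which gives the second claim. At a row vertex the $1$-excess is at most $15^5/(5^54^4)=243/256$, which gives the first.

\medskip\noindent\textbf{Case 2: $\Delta=4$.} We claim that $W$ obeys $[3,8/3]$, and that $W\leq1$ when $|B|\leq1$. Each $1$-excess is at most $27/32$, which gives the second claim. A colour of rank at least $2$ has at most one zero, so its $3$-excess vanishes. The $3$-excess of the remaining colour is at most $2187/8192<1/3$, which gives the first.

\medskip
For $\Delta=3$, Definition~\ref{def:light} leaves two possibilities up to transposition.

\medskip\noindent\textbf{Case 3: $\Delta=3$, and $M$ has no $4\times5$ block and no $5\times4$ block.} A colour of rank~$4$ has at most four zeros, and one of rank at least~$5$ has at most three. Put $P=[1.5,1]$, $P'=[1.5,1.125]$ and $Q=[1.824,1.8]$. We claim the following.
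\begin{enumerate}[(a)]
\item $W$ obeys $[1.824,1.58]$.
\item $W$ obeys $P$ or $Q$.
\item If $|B|\leq4$ then $W$ obeys $P$ and $W\leq1.05$. If also $|A|\geq2$ then $W\leq0.8$.
\item If $|B|\leq3$ then $W$ obeys $P'$ and $W\leq0.912$. If also $|A|\geq2$ then $W\leq0.66$.
\end{enumerate}
The table gives upper bounds on the $T$-excess of a colour, according to the bounds obeyed by its two children.
\[
\begin{array}{c|ccccc}
T&P,P&P,Q&Q,Q&P',P&P',Q\\\hline
1.5&1/8&0.1249&0.1133&&\\
1.572&&&&0.0959&0.0984\\
1.824&0.0603&0.0695&0.0694&&
\end{array}
\]
The first row gives the bounds $P$ in (c) and $P'$ in (d). By (a) for the children, each $1.05$-excess is at most $0.2602$ and each $0.912$-excess is at most $0.3039$. Together with Lemma~\ref{lem:two}, this proves (c) and (d).

For (a), take $T=1.824$. We need a total excess of at most $0.244$. Colours of rank at least $5$ have no excess, by (d). If both child lists have size at most $5$, then all children obey $P$, and the total is at most $4\cdot0.0603$. Otherwise the colour of rank~$4$ has $E_{ik}\leq1.05+0.8$, and the total is at most $3\cdot0.0695+0.026$.

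For (b), suppose first that both child lists have size at most $4$. Then all $E_{ik}\leq1.824$, so $W^{(k)}$ obeys $Q$. If both have size at least $5$, then colours of rank at least $5$ have $E_{ik}\leq1.32$, and the first row of the table shows that $W^{(k)}$ obeys $P$.

In the remaining situation one child always obeys $P'$, and colours of rank at least $5$ have $E_{ik}\leq0.912+0.66=1.572$. By the second row, $W^{(k)}$ obeys $[1.572,1.178]$. This implies $P$ when $y\geq0.405$, and $Q$ when $y\leq0.405$.

\medskip\noindent\textbf{Case 4: $\Delta=3$, and $M$ has no $5\times3$ block.} A row colour of rank at least $5$ has at most two zeros. A column colour of rank at least $3$ has at most four. We claim the following.
\begin{enumerate}[(a)]
\item At a row vertex, $W$ obeys $[1.7,1.24]$. It also obeys $[1.5,0.92]$ or $[1.7,1.7]$.
\item At a row vertex with $|B|\leq4$ we have $W\leq1$. If also $|A|\geq2$ then $W\leq0.82$.
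\item At a column vertex, $W$ obeys $[2,2]$ or $[1.82,1.67]$. Hence it obeys $[2,1.85]$.
\item At a column vertex with $|B|\leq2$ we have $W\leq0.85$. If also $|A|\geq2$ then $W\leq0.65$.
\end{enumerate}
Consider a row vertex. By (c), the $T$-excess of a colour is at most $1/4$, $0.145$ and $0.115$ for $T=1$, $1.5$ and $1.7$ respectively. The first value and Lemma~\ref{lem:two} give (b). Colours of rank at least $5$ have $E_{ik}\leq1.7$, so the third value gives $[1.7,1.24]$. If both child lists have size at most $3$, then all $E_{ik}\leq1.7$, which gives $[1.7,1.7]$. Otherwise colours of rank at least $5$ have $E_{ik}\leq0.85+0.65$, and the second value gives $[1.5,0.92]$.

Consider a column vertex. By the first part of (a), each $0.85$-excess is at most $0.4$. Together with Lemma~\ref{lem:two}, this gives (d). If both child lists have size at most $5$, then all $E_{ik}\leq2$, which gives $[2,2]$. Otherwise colours of rank at least $3$ have $E_{ik}\leq1+0.82$. By the second part of (a), the other two colours have $1.82$-excess at most $0.072$ each. This gives $[1.82,1.67]$.
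\end{proof}

\section{Infinite susceptibility}\label{sec:infinite}

In this section $H$ is bipartite. We show that finite susceptibility rules out unstable critical points of the Bethe functional, and then we exhibit such points.

Let $K$ be a finite bipartite multigraph, with fugacities and caps, on which list $H$-colourings form a hard-core model as in Section~\ref{sec:nested}. Degrees, including caps, are at most $\Delta$. Let $\lambda_v$ be the fugacity of $v$ times the weights of its caps, and let $d_v$ be its degree without the caps. Put $L(x)=x\ln x$. For a vector $m>0$ with $e_{uv}=1-m_u-m_v>0$ on every edge, define
\[
\Psi(m)=\sum_v\big(m_v\ln\lambda_v-L(m_v)+(d_v-1)L(1-m_v)\big)-\sum_{uv\in E(K)}L(e_{uv}).
\]
This is the lower bound of Lemma~\ref{lem:ruozzi} for the marginals $m$. Its critical points are the solutions of
\begin{equation}\label{eq:bp}
\lambda_v\prod_{uv\in E(K)}e_{uv}=m_v(1-m_v)^{d_v-1}\qquad(v\in V(K)).
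\end{equation}
Put $r_{uv}=m_u/e_{uv}$ and $y_{uv}=1/(1+r_{uv})=e_{uv}/(1-m_v)$.

We shall cut edges of $K$, leaving a port of weight $y_{uv}$ at $v$, and we must convert such ports into standard ones. To do so, attach to $v$ a new vertex of fugacity $\lambda$, with at most $\Delta-2$ caps of product $y$ and a port of weight $2/3$. This acts on $v$ with weight $1/(1+r)$, where
\begin{equation}\label{eq:convert}
r=\tfrac23\lambda y .
\end{equation}
Repeating the step with $\lambda=1$ and $y=3/4$ makes the new port standard. Call a critical point \emph{admissible} if, for each edge $uv$ in each direction, all values $r$ near $r_{uv}$ can be obtained at $v$ in this way.

Given the old vertices, the mean of a new port variable is an affine function of $x_v$ whose slope is bounded away from zero. So, if $\chi<\infty$, ports with weights near the $y_{uv}$ have a covariance matrix of bounded norm, in any instance.

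\begin{lemma}\label{lem:bp}
If $\chi(H,\Delta)<\infty$ then every admissible critical point $m$ maximises $\Psi$.
\end{lemma}

\begin{proof}
Take $N$ isolated copies of each vertex $v$. Give each copy a port of weight $y_{uv}$ for every edge $uv$. The \emph{type} of a port is the corresponding half-edge of $K$. By \eqref{eq:bp}, a copy of $v$ is occupied with probability $m_v$. For a port $p$ at such a copy, put $a_p=(x_p-m_v)/(1-m_v)$.

Replacing two ports $p,p'$ of opposite types by a copy of the edge $uv$ multiplies the weight of a configuration by
\[
z_{uv}(1-a_pa_{p'}),\qquad\text{where }z_{uv}=(1-m_u)(1-m_v)/e_{uv}.
\]
Parallel edges may be merged. After any number of such joins, let $\tilde Z$ be the partition function divided by its initial value and by all the factors $z_{uv}$. By \eqref{eq:bp},
\[
\Psi(m)=-\sum_v\ln(1-m_v)+\sum_{uv}\ln z_{uv}.
\]
The same identity holds for the partly joined graph. So Lemma~\ref{lem:ruozzi} gives $\tilde Z\geq1$ throughout.

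Fix $\delta>0$. For now we always leave at least $\delta N$ ports of each type. Let $\bar a$ be the vector that lists, for each type, the average of $a_p$ over the remaining ports. Call a sequence of graphs, indexed by $N$, \emph{good} if $\tilde Z=e^{o(N)}$ and $\bar a\to0$ in probability. The initial sequence is good. We claim that there is an $\varepsilon=\varepsilon(\delta)>0$ such that, for any good sequence, any edge of $K$ and any $k\leq\varepsilon N$, we can make $k$ more joins along that edge and remain good.

The function $h\mapsto\ln\E e^{Nh\cdot\bar a}$ has gradient $o(N)$ at $0$. Tilting by a small $h$ only perturbs the port weights. So, by admissibility, the Hessian is $O_\delta(N)$ on a neighbourhood of $0$ that does not depend on $N$. As $\bar a$ is bounded, the Chernoff bound gives $\Pr[\bar a=\alpha]\leq e^{-c|\alpha|^2N+o(N)}$ uniformly in $\alpha$, with $c=c(\delta)$. There are only polynomially many values $\alpha$. Hence, for $\varepsilon\leq c/2$ and $s\geq0$,
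\begin{equation}\label{eq:subg}
\E\big[e^{\varepsilon N|\bar a|^2};\,|\bar a|\geq s\big]\leq e^{-cs^2N/2+o(N)}.
\end{equation}

Put the ports of the two relevant types in random order, and join the first $k$ pairs. Fix a configuration. The two sequences of port values are distributed as independent bits with the empirical means, conditioned on their two sums. The conditioning event has probability at least $(N+1)^{-2}$.

For independent bits, the non-negative product $\prod(1-a_pa_{p'})$ has mean at most $e^{\varepsilon N|\bar a|^2}$. It is independent of the new vector $\bar a'$, and $\Pr[|\bar a'-\bar a|\geq s]\leq4e^{-c's^2N}$ with $c'=c'(\delta)$. By \eqref{eq:subg}, the expectation of the new $\tilde Z$ is therefore at most $e^{o(N)}$. The expected contribution to it from $|\bar a'|\geq2s$ is at most
\[
e^{o(N)}\big(e^{-cs^2N/2}+e^{(\varepsilon-c')s^2N}\big).
\]
Take $\varepsilon<c'$ and let $s\to0$ slowly. Since $\tilde Z\geq1$, Markov's inequality proves the claim.

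A bounded number of applications leaves $\lceil\delta N\rceil$ ports of each type. Join these arbitrarily, which multiplies $\tilde Z$ by at most $e^{O(\delta N)}$. The result is an $N$-fold cover of $K$ whose partition function is at most $e^{N(\Psi(m)+O(\delta)+o(1))}$. By Lemma~\ref{lem:ruozzi}, it is at least $e^{N\Psi(m')}$ for every $m'$. Let $N\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:infinite}
Let $\Delta\in\{3,4,5\}$. If $H$ is bipartite, nested and not $\Delta$-light, then $\chi(H,\Delta)=\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bp}, it is enough to find an admissible critical point at which $\Psi$ has a positive second derivative in some direction. Move $m_v$ at speed $\delta_v$ on row vertices and at speed $-\delta_v$ on column vertices. The second derivative is
\begin{equation}\label{eq:hess}
\sum_vV_v\delta_v^2-\sum_{uv}\frac{(\delta_u-\delta_v)^2}{e_{uv}},\qquad\text{where }V_v=\frac{d_vm_v-1}{m_v(1-m_v)}.
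\end{equation}
We eliminate variables from this form by the identity
\begin{equation}\label{eq:schur}
\max_{\delta'}\Big(\kappa\delta'^2-\frac{(\delta'-\delta)^2}{e}\Big)=\frac{\kappa}{1-\kappa e}\,\delta^2\qquad(\kappa e<1).
\end{equation}

\medskip\noindent\textbf{Case 1: $\Delta=4$.} Take two vertices of fugacity $2$, joined by four edges. The equation $2(1-2m)^4=m(1-m)^3$ has a root in $(0.25,0.27)$. Give both vertices this marginal. Then $V_v>0$, so constant speeds make \eqref{eq:hess} positive. We have $r_{uv}\in(0.5,0.59)$. With $\lambda=2$ and two caps, \eqref{eq:convert} covers $[0.48,0.75]$, so the point is admissible.

\medskip\noindent\textbf{Case 2: $\Delta=5$.} Put one vertex of fugacity $2$ and five of fugacity $1$ on each side. Join each vertex of fugacity $2$ to the five opposite vertices of fugacity $1$. Put a $4$-regular bipartite graph on the vertices of fugacity $1$. Give the two kinds of vertex marginals $f$ and $a$ respectively. Then \eqref{eq:bp} reads
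\[
2(1-a-f)^5=f(1-f)^4,\qquad(1-a-f)(1-2a)^4=a(1-a)^4 .
\]
To solve this, put $z=1/(1+y^4)$ and $w=1/(1+2z^4)$. The increasing function $y+wy^4-1$ changes sign between $0.773$ and $0.775$. At its root, take $a=(1-y)/(2-y)\approx0.1844$ and $f=2z^5/(1+2z^5)\approx0.3016$.

The value $r_{uv}$ is about $0.292$ or $0.359$ when $u$ has fugacity $1$, and about $0.587$ when $u$ has fugacity $2$. With two caps, \eqref{eq:convert} covers $[0.24,0.375]$ for $\lambda=1$ and $[0.48,0.75]$ for $\lambda=2$. So the point is admissible.

Give the vertices of fugacity $1$ speed $1$. Eliminate the other two by \eqref{eq:schur}, with $\kappa=V_v/5\approx0.482$ and $e\approx0.514$. Each vertex of fugacity $1$ then contributes about $-0.519+0.641>0$ to \eqref{eq:hess}.

\medskip\noindent\textbf{Case 3: $\Delta=3$.} After transposing, $M$ has a $4\times5$ block and a $5\times3$ block. The multigraph $K$ has the fifteen types of vertex in Table~\ref{tab:K}. Odd types are row vertices and even types are column vertices. The types form a tree, so their multiplicities can be chosen to give the stated neighbourhoods. A row vertex of fugacity $5$ meets only column vertices of fugacity $3$. Thus the two blocks cover every edge.

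\begin{table}[ht]
\[
\begin{array}{c|c|l|c|r}
\text{type }j&\text{fugacity}&\text{neighbours}&m_j&T_j\\\hline
1'&5&2',2',2'&0.4245&1.12\\
2'&3&1',5,5&0.2714&-0.52\\
1&5&2,2,2&0.4300&1.18\\
2&3&1,3,3&0.2666&-0.58\\
3&4&2,4,4&0.3366&-0.22\\
4&5&3,5,5&0.3580&0.22\\
5&4&2',4,6&0.3312&-0.15\\
6&5&5,5,7&0.3689&0.17\\
7&4&6,6,8&0.3042&-0.05\\
8&4&7,7,9&0.3512&0.13\\
9&4&8,8,10&0.3376&0.32\\
10&3&9,9,11&0.2799&-0.06\\
11&4&10,10,12&0.3892&0.59\\
12&4&11,11,13&0.2791&0.67\\
13&4&12,12,\text{a cap}&0.3913&0.81
\end{array}
\]
\caption{An unstable critical point for $\Delta=3$. Entries are correct to within one unit in the last place.}\label{tab:K}
\end{table}

We define an exact solution of \eqref{eq:bp}. Put $m_1=0.43$. The equations at types $1,2,3,4$ determine $m_2,m_3,m_4,m_5$ in turn, and $m_5\approx0.33122197$. The first two of these steps define a function $m_3=\phi(m_1)$. It increases from about $0.33118$ to about $0.33128$ on $[0.4245,0.4246]$. Let $m_{1'}\approx0.42454239$ be the solution of $\phi(m_{1'})=m_5$ in this interval, and obtain $m_{2'}$ from the equation at type $1'$. The equation at type $2'$ then holds.

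The equations at types $5,\dots,12$ are linear in $m_6,\dots,m_{13}$ respectively, and determine them in turn. Finally, the equation at type $13$ determines the weight of the cap, which is about $0.548$. (Rounding errors roughly double at each step, so eight digits should be carried when reproducing the table.)

Every vertex of $K$ may be joined to a vertex of fugacity at most $3$. So Lemma~\ref{lem:caps} supplies all caps in $[3/8,3/4]$, including the one just found. With $\lambda\in\{2,3\}$, formula \eqref{eq:convert} covers $[0.5,1.5]$. All the $r_{uv}$ lie in $(0.67,1.42)$, so the point is admissible.

Take speeds that depend only on the type, and eliminate the types in the order of the table. When type $j$ is reached, the coefficient of $\delta_j^2$ per vertex, apart from the edges to later types, is
\[
T_j=V_j+\sum_i\frac{\kappa_i}{1-\kappa_ie_{ij}}.
\]
The sum runs over the earlier neighbours of a vertex of type $j$, with multiplicity. Here $\kappa_i$ is $T_i$ divided by the number of later neighbours of a vertex of type $i$. The values $T_j$ are in the table, and all the denominators are positive. Since $T_{13}>0$, the form \eqref{eq:hess} takes a positive value.
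\end{proof}

\section{$\nBIS$-hardness and $\nSAT$-hardness}\label{sec:hard}

It remains to deduce hardness from infinite susceptibility. Following Sly \cite{Sly} and Cai et al.\ \cite{Cai}, we seek gadgets with two phases, whose terminals are nearly independent given the phase. We first show that such gadgets exist, with no control on their size. We then amplify one of them efficiently.

A \emph{gadget} is an instance of maximum degree at most $\Delta$ with distinguished \emph{terminals}. These have degree~$1$ and fugacity~$1$, and all lie on the same side. Its \emph{signature} $F(x)$ is the number of colourings in which the terminals have occupation vector $x$.

\subsection{Gadgets with two phases}

\begin{lemma}\label{lem:phases}
Let $H$ be bipartite, with $\chi(H,\Delta)=\infty$. There are $0<r_0<r_1$ such that, for every $t$ and all $w_0,w_1>0$, the function $w_0r_0^{|x|}+w_1r_1^{|x|}$ on $\{0,1\}^t$ is a limit of positive multiples of signatures.
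\end{lemma}

\begin{proof}
\textbf{Step 1: two operations.} To \emph{split} a port of weight $w$, replace it by a new terminal with the nominal weight $1/w-1$ for being occupied. This preserves the law of the old vertices. The terminal has room for two more edges, through which the nominal weight can later be supplied.

To \emph{link} two terminals, join them by a path with an odd number of internal vertices, each carrying a pendant leaf. All new vertices have fugacity~$1$. This gives a factor proportional to $b^{x+x'}e^{Jxx'}$. The path has an even number of edges, so $J>0$. As its length grows, $J\to0$, and $b$ tends to the positive root $\sqrt3-1$ of $b=1/(1+b/2)$. Now put a cap of weight $a/b$ on each terminal. For a long path, Lemma~\ref{lem:caps} gives the factor
\begin{equation}\label{eq:link}
a^{x+x'}e^{Jxx'}\qquad\text{for any }a\in[0.44,0.54].
\end{equation}
Fix a sufficiently long path, and hence a small $J$.

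Let $\beta(m)$ be half the maximum of $J\Pr[x=x'=1]-I(x;x')$ over pairs of bits that both have mean $m$, where $I$ is mutual information. The optimal law is proportional to $\rho^{x+x'}e^{Jxx'}$. Here $\rho$ is an analytic function of $m\in(0,1)$ with positive derivative, and
\[
\beta'(m)=\ln\frac{1+\rho e^J}{1+\rho}.
\]
So $\beta$ is analytic on $(0,1)$, with $0<\beta'<J$ and $\beta''>0$.

\medskip\noindent\textbf{Step 2: choosing a network.} Take a network whose port covariance has a very large eigenvalue. Keep only the ports on one side, and replace the others by caps. For one of the two sides this loses at most a factor $2$ in the eigenvalue. Split the ports that were kept, and let $\nu$ be the law of the resulting terminals, which have nominal weight $1/2$.

Given the old vertices, a terminal next to $v$ has mean $(1-x_v)/3$. So the covariance matrix of $\nu$ dominates $1/9$ times that of the ports. As the network is reduced, $\nu$ has full support and its means lie in $[1/6,1/3]$. Colourings are closed under taking the maximum on one side and the minimum on the other, so $\nu$ is log-supermodular.

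The covariance matrix therefore has non-negative entries. By keeping only the ports of one diagonal block, we may assume that it is irreducible. We choose the network so that its largest eigenvalue exceeds $1/\min_{[1/6,1/3]}\beta''$.

Let $n$ be the number of terminals. Put $P(g)=\ln\E_\nu e^{g\cdot x}$, and let $P^*$ be its Legendre transform. The matrix $\nabla^2P(g)$ is non-negative and irreducible for every $g$. To see this, suppose that it splits into two blocks. If $f$ is an increasing function of one block, then so is $C\sum x_j-f$, where the sum is over that block. The FKG inequality now shows that increasing functions of the two blocks are uncorrelated. The blocks are then independent under the tilted law, and hence under $\nu$, which is false.

\medskip\noindent\textbf{Step 3: a functional with several maximisers.} For $h\in[-J,0]^n$ and $m\in[0,1]^n$ let
\[
\Phi_h(m)=h\cdot m-P^*(m)+\sum_j\beta(m_j).
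\]
The gradient of $P^*$ blows up at the boundary and $\beta'$ is bounded. So maximisers are interior, and they satisfy
\begin{equation}\label{eq:fix}
m=\nabla P\big(h+\beta'(m)\big),
\end{equation}
where $\beta'$ acts coordinatewise. The Hessian there is $\diag\beta''(m_j)-(\nabla^2P)^{-1}$.

Suppose that every $\Phi_h$ has a unique maximiser $m(h)$. Then $m(h)$ is continuous, and by Brouwer's theorem the map $h\mapsto-\beta'(m(h))$ has a fixed point. At that point $m(h)=\nabla P(0)$. By Step~2 the Hessian has a positive eigenvalue, which is impossible. So we can fix an $h$ for which $\Phi_h$ has at least two maximisers.

There are only finitely many. Otherwise the non-isolated maximisers form a non-empty compact set, and we choose one, $m$, with $\sum m_j$ greatest. The Hessian at $m$ is negative semidefinite and singular. So the Jacobian $\nabla^2P\cdot\diag\beta''$ of the right side of \eqref{eq:fix} has spectral radius~$1$. By the Perron--Frobenius theorem, the eigenvalue~$1$ is simple and has a positive eigenvector.

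Hence $n-1$ of the equations \eqref{eq:fix} define an analytic arc through $m$, tangent to this eigenvector. Solutions of the last equation accumulate at $m$ on the arc, so that equation holds along the whole arc. Thus $\Phi_h$ is constant on the arc, contradicting the choice of $m$.

It follows that there are a coordinate $j$ and an interval $[\theta-\delta,\theta+\delta]$, with $\delta>0$, such that no maximiser has $m_j$ in the interval, while there are maximisers on both sides of it.

\medskip\noindent\textbf{Step 4: macroscopic fluctuations.} Take an even number $N$ of copies of the split network. For each $i\leq n$, pair up the copies of terminal $i$ uniformly at random, and link each pair by \eqref{eq:link} with $a=e^{h_i}/2$. Normalise weights so that each copy contributes $\nu(x)e^{h\cdot x}$ and each link contributes $e^{Jxx'}$.

By the Chernoff bound and Stirling's formula, the expected total weight of configurations with empirical mean $m$ is at most $N^{O(1)}e^{N\Phi_h(m)}$. By Markov's inequality, we can fix a pairing for which such a bound holds for all $m$ at once. Lemma~\ref{lem:ruozzi} shows that the total weight is at least $e^{N\max\Phi_h}$.

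Let $X$ be the number of occupied copies of terminal $j$. We have shown that $|X/N-\theta|\leq\delta$ has probability $e^{-\Omega(N)}$. Now apply Lemma~\ref{lem:ruozzi} with the extra weight $e^{X/\sqrt N}$, at a maximiser with $m_j>\theta+\delta$. The configurations with $X/N\leq\theta+\delta$ account for a vanishing fraction of the resulting lower bound. So, without the extra weight, the event $\mathcal E=\{X/N>\theta+\delta\}$ has probability at least $e^{-O(\sqrt N)}$. The same holds for $\{X/N<\theta-\delta\}$.

Changing $h_j$ by a suitable amount $O(N^{-1/2})$ makes these two events equally likely, and the interval between them remains exponentially unlikely. Then $\Cov(X,\mathbf 1_{\mathcal E})\geq\delta N/3$ for large $N$. So $\Omega(N)$ copies of terminal $j$ have covariance at least $\delta/6$ with $\mathbf 1_{\mathcal E}$.

Each of these copies carries a cap, which we may regard as a port and split. The new terminals have a common nominal weight, which converges as $N\to\infty$ to a number $a$. As our links are long, $a$ is close to $2(\sqrt3-1)-1\approx0.464$. Each new terminal has covariance at most $-c$ with $\mathbf 1_{\mathcal E}$. So the sum of any $k$ of them has variance at least $c^2k^2$.

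\medskip\noindent\textbf{Step 5: isolating two phases.} By Ramsey's theorem and compactness, there is an infinite random binary sequence with two properties. All its subsequences have the same law, and each of its finite marginals is a limit of laws of tuples of new terminals. (The caps outside the tuple are left in place.) By Ryll-Nardzewski's form of de Finetti's theorem \cite{RN}, the bits are independent with a common mean $\xi$, given a random variable $\xi$.

Step~4 shows that $\Var\xi>0$. Given the other new terminals, each is occupied with probability between $a/(2+a)$ and $a/(1+a)$ in the limit. So the extreme points of the support of $\xi$ satisfy $0<\xi_0<\xi_1<1$.

Take $t+2k$ terminals and link $k$ pairs, using the parameter $ae^g$ in \eqref{eq:link}, where $|g|\leq2J$. In the limit, the other $t$ terminals are again conditionally independent. The law of $\xi$ is reweighted by $e^{k\gamma_g(\xi)}$, where
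\[
\gamma_g(\xi)=\ln\big((1-\xi)^2+2\xi(1-\xi)e^g+\xi^2e^{2g+J}\big)=2g\xi+J\xi^2+O(J^2).
\]
The estimate holds together with two derivatives. So the functions $\gamma_g$ are uniformly strictly convex, $\gamma_{-2J}$ is decreasing, and $\gamma_{2J}$ is increasing.

For large $k$ we can therefore choose $g$ so that the reweighted law has any prescribed mean in $(\xi_0,\xi_1)$. By convexity, that law concentrates on $\{\xi_0,\xi_1\}$ as $k\to\infty$. We thus obtain every mixture of the two product laws. Dividing out the nominal weights proves the lemma, with $r_s=\xi_s/(a(1-\xi_s))$.
\end{proof}

\subsection{Amplification}

Suppose now that $\chi(H^*,\Delta)=\infty$. Gadgets for $H^*$ are also gadgets for $H$, so Lemma~\ref{lem:phases} is available. Put $\zeta_s=r_s/(2+r_s)$ and $\eta=\frac13\min\{\zeta_0,\zeta_1-\zeta_0,1-\zeta_1\}$.

A \emph{$t$-hub} is a gadget with $t$ terminals, together with explicit weights $w_0,w_1$ and product laws $Q_0,Q_1$, such that
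\begin{equation}\label{eq:hub}
2^{-|x|}F(x)=(1+\theta(x))\big(w_0Q_0(x)+w_1Q_1(x)\big),\qquad|\theta(x)|\leq t^{-8}.
\end{equation}
We require that $|\ln(w_1/w_0)|\leq\sqrt t$, and that the means of $Q_s$ lie within $\eta$ of $\zeta_s$.

In the \emph{ideal model} we ignore $\theta$. A hub then has a phase $s\in\{0,1\}$. Let $\zeta$ denote the mean of a terminal in the phase of its hub. Summing over the values of terminals gives the following factors.
\begin{itemize}
\item A terminal that is left alone contributes $1+\zeta$. One whose list is cut to $\{\bot\}$ contributes $1-\zeta$.
\item Two terminals with a new common neighbour of fugacity $1$ contribute $2(1+\zeta\zeta')$. We call this a \emph{positive bond}.
\item If $H$ is not bipartite, two terminals can be joined by an edge. They contribute $1+\zeta+\zeta'-3\zeta\zeta'$. We call this a \emph{negative bond}.
\end{itemize}
As a function of the two phases, a bond is proportional to $\exp(\alpha s+\alpha's'\pm Jss')$. The sign is that of the bond, $|\alpha|,|\alpha'|\leq C$, and $c\leq J\leq C$.

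The \emph{field} of a hub is the total coefficient of its phase in the linear part of the exponent. An unused terminal changes the field by an amount between $c$ and $C$, in whichever direction we choose. So, if a hub has $o(t)$ bonds, we can \emph{tune} its field into any given interval of length $2C$ at distance $o(t)$ from zero.

\begin{lemma}\label{lem:hubs}
Given an integer $T$ and an approximation oracle for $\LH{\Delta}$, we can construct a $t$-hub with $T\leq t\leq T^{O(1)}$ in time $T^{O(1)}$, with high probability.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:phases} gives a $t_0$-hub for a large constant $t_0$, with means within $\eta/2$ of the $\zeta_s$. This hub is built into the algorithm. Given a $t$-hub, put $\ell=\lceil t^{2/3}\rceil$ and $t'=\ell^2$. We construct a $t'$-hub.

Place a copy of the $t$-hub at each point of an $\ell\times\ell$ array. Put a positive bond between any two copies in the same row or column. Keep one terminal of each copy as a terminal of the new gadget, and use the rest for tuning. In the ideal model, a vector $s$ of phases has weight proportional to
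\[
\exp\Big(\sum_v\varphi_vs_v-\sum_{uv}\tfrac12J_{uv}\mathbf 1_{s_u\neq s_v}\Big).
\]
Tune the copies in turn so that each $\varphi_v$ is $O(1)$, choosing the signs so that $\sum_v\varphi_v=O(1)$ as well.

Fix the phases and the values $z$ of the new terminals. The true weight is the ideal weight times $\E\prod_v(1+\theta_v)$. The expectation is over the other terminals in the ideal model, and their law does not depend on $z$. Thus $\E\theta_v$ depends on $z$ only through $z_v$. Put $\epsilon=(t't^{-8})^2=O(t'^{-10})$. Expanding both products to first order shows that
\[
\E\prod_v(1+\theta_v)=(1+O(\epsilon))\prod_v(1+\E\theta_v).
\]
So, for fixed phases, the weight is a product function of $z$ up to a factor $1+O(\epsilon)$.

The Laplacian of the graph of bonds has spectral gap $\ell$. Hence a set of $k\leq t'/2$ copies is joined to its complement by at least $k\ell/2$ bonds. For any $z$, compare a non-constant phase vector with the nearer constant one. The total relative weight of the non-constant vectors is at most $\sum_{k\geq1}(t'e^{C-c\ell})^k=O(\epsilon)$.

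The new signature therefore has the form \eqref{eq:hub}, with error $O(\epsilon)$. Its weights satisfy $|\ln(w_1'/w_0')|=O(1)$, and each of its means is within $O(t^{-8})$ of a mean of the old hub in the same phase.

We still have to find the new parameters. At the zero vector and the unit vectors, the term of phase $0$ exceeds that of phase $1$ by a factor $e^{\Omega(t')}$. At their complements the reverse holds. The values of the signature are list colouring counts, so the oracle estimates these $2t'+2$ values to relative error $\epsilon$. They determine each of the two product terms, at every $z$, to relative error $O(t'\epsilon)=O(t'^{-9})$. With the estimated parameters, \eqref{eq:hub} holds for $t'$.

Repeat until $t\geq T$. Over all rounds the means move by $O(t_0^{-8})<\eta/2$. Each round multiplies the size by $O(t')$, and $t'\geq t^{4/3}$. So the final size is polynomial in $T$.
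\end{proof}

\subsection{The reduction}

\begin{lemma}\label{lem:hard}
Suppose that $H$ is nested and $\chi(H^*,\Delta)=\infty$. Then $\LH{\Delta}$ is $\nBIS$-hard. If $H$ is not bipartite, it is $\nSAT$-hard.
\end{lemma}

\begin{proof}
We approximate the number of independent sets of an $n$-vertex graph to within relative error $\varepsilon$. For the first claim the graph is bipartite. Its independent sets then correspond to the solutions of one constraint $s_u\leq s_v$ per edge. For the second claim the graph is arbitrary, and the constraints are $s_us_v=0$. By Lemma~\ref{lem:known}(b), these two reductions suffice.

Represent each vertex by a hub, and each constraint by $k$ bonds, positive or negative as appropriate. After moving linear terms into the fields, the bonds give weight $1$ to pairs of phases that satisfy the constraint, and weight at most $e^{-ck}$ to the other pair.

Tuning controls a field only up to a constant, so we correct it further. Give each vertex $v$ a further $L$ auxiliary hubs $z_1,\dots,z_L$, with the constraints $s_{z_i}\leq s_v$. If $z_i$ has field $\ln\lambda_i$, then summing over its permitted phases adds $\ln(1+\lambda_i)$ to the field of $v$.

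With all bonds in place, tune the field of $v$ to $-D_0$, where $1\leq D_0\leq1+2C$. For $i=1,\dots,L$, tune $z_i$ so that $e^{-2C}D_{i-1}/2\leq\lambda_i\leq D_{i-1}/2$, and put $D_i=D_{i-1}-\ln(1+\lambda_i)$. Then $D_{i-1}/2\leq D_i\leq(1-c)D_{i-1}$. So $L=O(\log(n/\varepsilon))$ steps give $D_L\leq\varepsilon/(10n)$, and all the target fields are $O(L)$ in absolute value.

Divide the ideal partition function by the known weight of the all-zero phase vector. Each independent set then contributes between $e^{-\varepsilon/10}$ and $1$. The phase vectors that violate a constraint contribute at most $e^{O(nL)-ck}$ in total. This is below $\varepsilon/10$ for a suitable $k=O(nL)$.

Finally, use Lemma~\ref{lem:hubs} with $T$ a sufficiently large polynomial in $n/\varepsilon$. Each hub then has $o(t)$ bonds, so the tuning is possible. By \eqref{eq:hub}, the true count differs from the ideal one by a factor $1+O(nLt^{-8})$, which is within $\varepsilon/10$ of $1$. One more call to the oracle completes the reduction.
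\end{proof}

\end{document}
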